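\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{{\mathbb L}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MM}{{\mathcal M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[]{Complete Sets of Laplace Invariants for hyperbolic systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit finite set of trace polynomial invariants for linear
hyperbolic systems of any rank and dimension. It determines every irreducible
system up to gauge and every system up to its composition factors, which is
all that polynomial invariants can do. We also bound the size of minimal
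complete sets and characterise self-adjointness for irreducible systems.
\end{abstract}

\maketitle

\section{Introduction}

Laplace's theory attaches to the equation
\begin{equation}
z_{,xy}+az_{,x}+bz_{,y}+cz=0
\end{equation}
the functions $a_{,x}+ab-c$ and $b_{,y}+ab-c$. Two such equations share these
functions exactly when they differ, locally, by a substitution $z\mapsto gz$.
One says that the two invariants form a \emph{complete} set.

Athorne and Yilmaz \cite{AY} studied the corresponding problem for
\begin{equation}\label{L}
\LL=\begin{pmatrix}
I_{m_1}\partial_1+h_{11}&h_{12}&\ldots&h_{1n}\\
h_{21}&I_{m_2}\partial_2+h_{22}&\ldots&h_{2n}\\
\vdots&\vdots&\ddots&\vdots\\
h_{n1}&h_{n2}&\ldots&I_{m_n}\partial_n+h_{nn}
\end{pmatrix},
\end{equation}
where $h_{ij}$ is an $m_i\times m_j$ matrix depending on $x_1,\ldots,x_n$. The
gauge transformations are $\LL\mapsto g^{-1}\LL g$ with
$g=\diag(g_1,\ldots,g_n)$, and they allow one to reach the canonical form
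$h_{ii}=0$. The main result of \cite{AY} concerns canonical systems with all
$m_i=1$ and non-vanishing off-diagonal entries. It states that
\begin{equation}\label{old}
(1i)=h_{1i}h_{i1},\qquad (1ij)=h_{1i}h_{ij}h_{j1},\qquad
[ij]=\tfrac12\partial_i\partial_j\ln(h_{ij}/h_{ji})
\end{equation}
form a minimal complete set. For larger blocks that paper constructs some
covariants and leaves two questions open. Is there a complete, minimal set of
trace polynomial invariants? How is self-adjointness reflected in the
invariants?

Later constructions of Laplace invariants \cite{AY2,HS} deal with scalar
operators. The global Lie--Tresse theorem \cite{KL} provides rational
invariants which separate generic orbits. Lychagin \cite{Ly} applies trace
invariants to first order operators on vector bundles whose symbols are in
general position, whereas the symbol of (\ref{L}) is diagonal. For matrices
without derivatives there is a theorem free of all such hypotheses: traces of
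words determine precisely the composition factors \cite{Ar,Pr,LP}. We know of
no earlier analogue for (\ref{L}). The difficulty is that a word in the entries
of $\LL$ is a differential operator, which has no trace, and that the $i$th
block can be differentiated covariantly in the $i$th direction only.

We prove such an analogue (Theorem \ref{main}) for all block sizes, with no
non-degeneracy assumption and with a quadratic bound on the weight of the
invariants. These invariants are Taylor coefficients of traces around closed
polygons. They are modelled on the Wilson loops of gauge theory \cite{Gi}. The
proof adapts to differential operators the rank reduction method of Pappacena
\cite{Pa} and Shitov \cite{Sh}. Section \ref{sec3} treats the size of complete
sets.

As in \cite{AY}, $n\ge2$ is called the \emph{dimension} and $r=\sum m_i$ the
\emph{rank}. We also put
\[
m=\max_i m_i,\qquad q=r^2-\sum_i m_i^2,\qquad \kappa=\log_2\tfrac32<0.6 .
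\]

\section{Loop Invariants For General Hyperbolic Systems}\label{sec2}

\subsection{Definitions}

Coefficients lie in a differential field $K\supseteq\CC(x_1,\ldots,x_n)$ which
is \emph{closed}. By this we mean that $K$ is algebraically closed, and that
any commuting matrix operators $\partial_i+M_i$, with $i$ in a subset of
$\{1,\ldots,n\}$, annihilate a common invertible matrix over $K$. Any
differential field acquires these properties after repeated adjunction of roots
and generic solutions. Smooth coefficients are treated in \S\ref{smooth}.

We view a system as a space $V=\bigoplus V_i$, $V_i=K^{m_i}$, equipped with the
projections $e_i$, the linear maps $h_{ij}:V_j\to V_i$ ($i\ne j$) and the
operators $D_i=\partial_i+h_{ii}$ on $V_i$. Gauge equivalence is then
isomorphism. A \emph{subsystem} is a subspace stable under all these maps; some
of its blocks may be zero. A non-zero system is \emph{irreducible} if it has no
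proper non-zero subsystem. By the Jordan--H\"older theorem every system has a
well defined list of irreducible \emph{composition factors}, counted with
multiplicity. The \emph{support} of a system is $\{i:V_i\neq0\}$.

\begin{defn}
A \emph{polynomial invariant} is a gauge invariant polynomial, over $\CC[x]$,
in the entries of the $h_{ij}$ and their derivatives. It is \emph{autonomous}
if its coefficients are constant. A set of polynomial invariants is
\emph{complete} if, over every closed $K$, any two systems on which it agrees
have the same composition factors.
\end{defn}

For irreducible systems this is completeness in the usual sense.

\subsection{Construction of the invariants}

A \emph{route} is a sequence of labels $\gamma=(i_0,\ldots,i_p)$ with
$i_k\ne i_{k+1}$. It is \emph{closed} if $i_0=i_p$. A \emph{word} with route
$\gamma$ is a formal product
\[
D_{i_0}^{a_0}h_{i_0i_1}D_{i_1}^{a_1}\cdots h_{i_{p-1}i_p}D_{i_p}^{a_p},
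\qquad D_i^0=e_i .
\]
Its length is $p+\sum a_k$, and it \emph{visits} the labels $i_k$. The words
form a basis of a $\CC$-algebra $\PP$, in which the product is concatenation if
the labels match and zero otherwise. The \emph{weight} of an element is the
greatest length of a word in it.

Let $\delta_i$ be the derivation of $\PP$ which sends $D_i$ to $e_i$ and kills
the other generators. On any system, Leibniz' rule reads
\begin{equation}\label{leib}
b\circ f=\sum_\alpha\frac{1}{\alpha!}(\partial^\alpha f)\,\delta^\alpha b
\qquad(b\in\PP,\ f\in K).
\end{equation}
We use this rule to define the product on $\PP_K=K\otimes\PP$. Then $\PP_K$
acts on every system, weight is subadditive, and the $\delta_i$ extend to
$K$-linear derivations. Moreover $\delta_ib$ acts as the commutator $[b,x_i]$.
Call $b$ \emph{balanced} if $\delta_ib=0$ for all $i$. By (\ref{leib}), a
balanced element acts $K$-linearly on every system.

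The words with route $\gamma$ have the generating series
\begin{equation}
T_\gamma(t)=e^{t_0D_{i_0}}h_{i_0i_1}e^{t_1D_{i_1}}\cdots
h_{i_{p-1}i_p}e^{t_pD_{i_p}},
\end{equation}
which satisfies
\begin{equation}\label{dT}
\delta_iT_\gamma=s_iT_\gamma,\qquad s_i(t)=\sum_{k:\,i_k=i}t_k .
\end{equation}
Impose the equations $s_i(t)=0$, using them to eliminate the first variable
$t_k$ of each label. Let $\langle\gamma|a\rangle$ be the coefficient in
$T_\gamma$ of the monomial $t^a$ in the remaining variables. It has weight
$p+|a|$.

\begin{lem}\label{cov}
The $\langle\gamma|a\rangle$ of weight at most $k$ span the balanced elements
of weight at most $k$. Each acts as a matrix which is a non-commutative
polynomial in the $h_{ij}$ and their derivatives, and which is conjugated by
$g$ under a gauge transformation.
\end{lem}

\begin{proof}
The $\delta_i$ preserve routes. An element with route $\gamma$ equals
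$f(\partial/\partial t)T_\gamma|_{t=0}$ for a unique polynomial
$f(z_0,\ldots,z_p)$, and $\delta_i$ acts on $f$ as
$\sum_{i_k=i}\partial/\partial z_k$. The element is therefore balanced exactly
when $f$ is a polynomial in the differences $z_k-z_l$ with $i_k=i_l$. Such $f$
give precisely the derivatives along the subspace $s(t)=0$. The matrix of a
balanced element is found by applying it to the identity matrix, so it is a
polynomial as stated. Finally, every word is conjugated by $g$.
\end{proof}

\begin{defn}
The $\langle\gamma|a\rangle$ are the \emph{loop covariants}. For closed
$\gamma$, the trace polynomials $(\gamma|a)=\Tr\langle\gamma|a\rangle$ are the
\emph{loop invariants}.
\end{defn}

In canonical form $e^{tD_i}$ is translation by $t$ in $x_i$. So we are
expanding a product of the $h_{ij}$ evaluated at the corners of a closed
polygon with sides parallel to the axes. For example, the route $(1,2,1,2,1)$
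with $t=(0,v,u,-v,-u)$ gives the rectangle
\begin{equation}\label{rect}
\Tr\bigl(h_{12}(x_1,x_2)\,h_{21}(x_1,x_2+v)\,h_{12}(x_1+u,x_2+v)\,
h_{21}(x_1+u,x_2)\bigr).
\end{equation}

{\bf The case $r=n$:} The $(\gamma|0)$ include the products in (\ref{old}). The
coefficient of $uv$ in (\ref{rect}) is
$(12)^2[12]+\frac14\partial_1\partial_2\bigl((12)^2\bigr)$.

{\bf The case $n=m_1=m_2=2$:} Let $A(y)=(1,y)^T$ and $B(y)=(-y,1)$. For a
constant $\mu$, consider the canonical system
\[
h_{12}=\mu A(x_1)B(x_2),\qquad h_{21}=A(x_2)B(x_1).
\]
Here $h_{12}h_{21}=h_{21}h_{12}=0$, so the covariants ${\bf(12)}$,
${\bf(21)}$, ${\bf[12]}$, ${\bf[21]}$ of \cite{AY} all vanish. Yet (\ref{rect})
equals $\mu^2u^2v^2$. Those four covariants are therefore not enough.

\subsection{Completeness}

\begin{thm}\label{main}
Put $w=2r(n+24m^\kappa)$, so that $w\le48r^2$. For two systems
{\rm(\ref{L})} with the same block sizes, the following are equivalent:
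\begin{enumerate}
\item their loop invariants of weight at most $w$ agree;
\item they have the same composition factors;
\item all their polynomial invariants agree.
\end{enumerate}
If one of the systems is irreducible, these conditions hold exactly when the
two are gauge equivalent.
\end{thm}

The estimate $w\le 48r^2$ follows from $m+n\le r+1$ and $n\ge2$. The proof of
the theorem needs four lemmas. Part (a) of the first is the differential
version of a lemma of Shitov \cite{Sh}.

\begin{lem}\label{length}
Let $Y$ be a system of rank $R$, $X$ a subspace of one of its blocks, $P$ a
linear map defined on $Y$, and $c$ a word of length $k$.
\begin{enumerate}
\item[(a)] If $Pc'|_X=0$ for all shorter words $c'$, then $Pc|_X$ is linear and
$(k+1)\rk Pc|_X\le R$.
\item[(b)] If $c$ visits $i$, and $Pc'|_X=0$ for all shorter words $c'$
visiting $i$, then $Pc|_X$ is linear and $(k+1)\rk Pc|_X\le 2R$.
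\end{enumerate}
\end{lem}

\begin{proof}
Let $X_l$ be the span of the vectors $c'v$ with $v\in X$ and $c'$ of length at
most $l$, and let $X_{-1}=0$. By Leibniz' rule each letter induces a linear map
$X_l/X_{l-1}\to X_{l+1}/X_l$. In (a), $P$ kills $X_{k-1}$. Hence $Pc|_X$
factors linearly through each $X_l/X_{l-1}$ with $0\le l\le k$, and these
spaces have total dimension at most $R$.

For (b), define $X_l'$ in the same way using only words which visit $i$. Then
$e_i$ induces a linear map $X_l/X_{l-1}\to X'_l/X'_{l-1}$, and $P$ kills
$X'_{k-1}$. Use the first filtration until $c$ reaches the label $i$, and the
second from then on.
\end{proof}

For the next three lemmas let $W=\bigoplus W^a$ be a sum of pairwise
non-isomorphic irreducible systems, of total rank $R$, all with the same
support $S$. Relabel so that $1\in S$, and use only words whose labels lie in
$S$. We say that $N\in e_1\PP_Ke_1$ has \emph{class} $(\lambda,\rho)$ if its
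weight is at most $\lambda$ and it acts on $W$ as a linear map of rank
$\rho\geq1$. Such an $N$ need not be balanced.

Given such an $N$, put $X=NW=\bigoplus NW^a$. Let $\MM_k$ be the $K$-span of
the operators $Nc|_X$ on $X$, where $c$ runs over words of length at most $k$.
A choice of basis of $X$ lets $\partial_i$ act on $X$ componentwise. For a
route $\gamma$ from $1$ to $1$ with $p$ steps, (\ref{leib}) and (\ref{dT}) give
\begin{equation}\label{Psi}
NT_\gamma(t)|_X=\Psi(t)\,e^{s_1(t)\partial_1+\cdots+s_n(t)\partial_n},
\end{equation}
where $\Psi$ is a power series with matrix coefficients. When $\Psi\neq0$ we
write $\Psi=\Psi_d+\Psi_{d+1}+\cdots$ for its expansion into homogeneous parts,
with $\Psi_d\ne0$.

\begin{lem}\label{derivs}
Suppose that $\Psi_d$ is a scalar matrix. Then $1\in\MM_{p+d}$, and for each
label $i$ of $\gamma$ there is a matrix $M_i$ with
$\partial_i+M_i\in\MM_{p+d+1}$. If $\Psi_d,\ldots,\Psi_{d+j}$ are all scalar,
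then $\partial^\alpha\in\MM_{p+d+j}$ whenever $|\alpha|\le j$ and $\alpha$
involves only labels of $\gamma$.
\end{lem}

\begin{proof}
The part of (\ref{Psi}) of degree $d+j$ in $t$ is
\begin{equation}\label{part}
\sum_{|\alpha|\le j}\Psi_{d+j-|\alpha|}(t)\,
\frac{s(t)^\alpha}{\alpha!}\,\partial^\alpha ,
\end{equation}
and its coefficients lie in $\MM_{p+d+j}$. The forms $s_i$ belonging to labels
of $\gamma$ are linearly independent. So are the corresponding scalar
polynomials $\Psi_ds^\alpha$ with $|\alpha|=j$. Hence, for each such $\alpha$,
some $K$-linear combination of the coefficients of (\ref{part}) equals
$\partial^\alpha$ plus terms of lower order. The cases $j=0,1$ give the first
assertion. Under the last hypothesis the lower terms are scalar, and they can
be removed by induction on $j$.
\end{proof}

For a linear map $M$ of $X$ with non-constant invariant factors
$f_1|f_2|\cdots$, put $\sigma(M)=\sum_l(\deg f_l-1)$. Each cyclic summand
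$K[z]/(f_l)$ contributes at most one dimension to the kernel of $M$, so
$\sigma(M)\le\rk M$.

\begin{lem}\label{nonscalar}
If $\rho\ge2$, there are an integer $k\geq 0$ and a non-scalar linear map $M$
in the span of $\MM_k$ and $\MM_k\MM_k$ such that $k\,\sigma(M)\le2R$.
\end{lem}

\begin{proof}
Put $\ell=\lfloor2R/\rho\rfloor$.

\emph{Step 1.} Let $i\in S$, and take a non-zero vector in some $NW^a$. By
irreducibility one word carries it to a non-zero vector of $W^a_i$, and another
carries that vector out of $\ker N$. So there are words $c$ visiting $i$ with
$Nc|_X\ne0$. Let $k_i$ be their least length. By Lemma \ref{length}(b), those
of length $k_i$ give linear maps of rank at most $2R/(k_i+1)$. If one of these
maps is not scalar, we take it for $M$ and are done.

Otherwise they have rank $\rho$, so $k_i+1\le\ell$. By Lemma \ref{derivs},
$\MM_\ell$ then contains $1$ and an operator $\partial_i+M_i$ for every
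$i\in S$. Subtracting scalars, we may assume $\Tr M_i=0$. The commutators of
these operators are traceless matrices. If one is non-zero, it serves as $M$
with $k=\ell$. If all vanish, then since $K$ is closed we can change the basis
of $X$ so that
\begin{equation}\label{flat}
\partial_i\in\MM_\ell\qquad(i\in S).
\end{equation}
We keep this basis, and call an operator \emph{scalar} if it has the form
$\sum f_\alpha\partial^\alpha$ with $f_\alpha\in K$.

\emph{Step 2.} We claim that some $Nc|_X$ is not scalar. Choose $v\in X$ with
coordinates in $\CC$ whose component in $W^a$ is non-zero whenever
$NW^a\neq0$. This only requires avoiding finitely many proper subspaces of
$\CC^\rho$. The vectors $cv$ span a subsystem. As the $W^a$ are irreducible and
pairwise non-isomorphic, this subsystem is a sum of some of them, so it
contains every $W^a$ with $NW^a\ne0$. Thus the vectors $Ncv$ span $X$. If every
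$Nc|_X$ were scalar they would all lie in $Kv$, contrary to $\rho\ge2$.

\emph{Step 3.} Let $c$ be a shortest word with $Nc|_X$ not scalar. Write its
length as $k'=p+d+j$, where $p$ and $d$ belong to its route. Then
$\Psi_d,\ldots,\Psi_{d+j-1}$ are scalar. By (\ref{part}),
\[
Nc|_X=M+Q,
\]
where $M$ is a non-scalar matrix and $Q$ is a $K$-linear combination of the
$\partial^\alpha$ with $1\le|\alpha|\le j$ involving only labels of the route.
By Lemma \ref{derivs} and (\ref{flat}), $Q$ lies in the span of
$\MM_{k'}\MM_\ell$. So $M$ has the required form with $k=\max(k',\ell)$. Since
$\ell\sigma(M)\le\ell\rho\le2R$, it remains to bound $k'\sigma(M)$.

A complex $\rho\times\rho$ matrix $C$ commutes with all scalar operators.
Apply Lemma \ref{length}(a) to the system $W\oplus W$, the subspace
$\{(Cv,v):v\in X\}$ and the map $P(y,y')=Ny-CNy'$. Since
$Pc'(Cv,v)=[Nc'|_X,C]v$ for every word $c'$, we obtain
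\[
(k'+1)\rk[M,C]\le2R .
\]
The minors of $[M,C]$ are polynomials in $C$, so the inequality holds for all
$C$ over $K$ as well. On each cyclic summand $K[z]/(f_l)$, take $C$ to be
$d/dz$, acting on representatives of degree less than $\deg f_l$. Then $[C,M]$
fixes all polynomials of degree less than $\deg f_l-1$. Hence
$\rk[M,C]\ge\sigma(M)$, which finishes the proof.
\end{proof}

\begin{lem}\label{rankone}
There is an element of class $(\lambda,1)$ with
$\lambda\le8R(\dim e_1W)^\kappa$.
\end{lem}

\begin{proof}
Let $N$ have class $(\lambda,\rho)$ with $\rho\ge2$, and take $M$ and $k$ from
Lemma \ref{nonscalar}. Then $M$ is the restriction to $X$ of some
$\widetilde M\in e_1\PP_Ke_1$ of weight at most $2(\lambda+k)$. Let the minimal
polynomial $f$ of $M$ have degree $\nu\ge2$ and occur $\rho'$ times among the
invariant factors, so that
\[
\nu\rho'\le\rho,\qquad(\nu-1)\rho'\le\sigma(M).
\]
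As in \cite{Sh}, choose a divisor $\phi$ of $f$ of degree $\nu-1$ which is
divisible by all invariant factors other than $f$. Then $\phi(M)$ has rank
$\rho'$. Hence $\phi(\widetilde M)N$ has class $(\lambda',\rho')$, where
$\lambda'=\lambda+2(\nu-1)(\lambda+k)$. With $\tau=\rho/\rho'\ge2$ we find
$\lambda'\rho'\le(2-1/\tau)\lambda\rho+4R$, and so
\[
\lambda'\rho'+8R\le(2-1/\tau)(\lambda\rho+8R)\le\tau^\kappa(\lambda\rho+8R).
\]
The last inequality holds because $\tau^{1+\kappa}-2\tau+1$ is convex and
vanishes at $\tau=1$ and $\tau=2$. Start from $e_1$, which has class
$(0,\dim e_1W)$, and repeat until the rank is one. The ratios $\tau$ have
product $\dim e_1W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). To see that (2) implies (3), choose bases adapted to a
composition series and multiply the basis vectors of its $l$th layer by
$\epsilon^l$, where $\epsilon\in\CC^*$. The resulting systems are gauge
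equivalent and depend polynomially on $\epsilon$. At $\epsilon=0$ they become
the direct sum of the composition factors. A polynomial invariant therefore
takes the same value on a system as on that sum.

Now suppose that (2) fails for systems $V$ and $V'$. Among the irreducible
systems which have different multiplicities in $V$ and $V'$, choose one whose
support $S$ is maximal under inclusion. Let $W$ be the sum of all those with
support exactly $S$, each taken once. Then $R\le2r$ and $\dim e_1W\le2m$.
Lemma \ref{rankone} gives an element $N$ of class $(\lambda,1)$ with
$\lambda\le24rm^\kappa$. It is non-zero on just one summand, say $W^1$. Our
task is to replace it by a balanced element.

Let $v$ span $X=NW$. By irreducibility and Lemma \ref{length}(a), a word of
length less than $r$ carries any non-zero vector in a block of $W^1$ to a
non-zero vector in any prescribed block of $S$. Likewise such a word carries it
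out of $\ker N$. Concatenating at most $n$ of these words gives a word $c$ of
length less than $nr$ which visits every label of $S$ and has $Ncv\neq0$. Let
$T$ be the series of its route. In (\ref{Psi}) we then have $p+d<nr$.

For each $i\in S$ choose a position $k(i)$ with label $i$ in this route. For
multi-indices $\alpha,\beta$ supported in $S$, write
$T^{(\alpha)}=\prod_i(\partial/\partial t_{k(i)})^{\alpha_i}T$, and define
\begin{equation}\label{Z}
Z(t)=\sum_{\alpha,\beta}\frac{(-1)^{|\alpha|+|\beta|}}{\alpha!\,\beta!}\,
(\delta^\alpha N)\,T^{(\alpha+\beta)}(t)\,(\delta^\beta N)\,T(-t).
\end{equation}
The sum is finite. By (\ref{dT}),
$\delta_iT^{(\alpha)}=s_iT^{(\alpha)}+\alpha_iT^{(\alpha-1_i)}$, where $1_i$ is
the $i$th unit multi-index. In $\delta_iZ$ the terms containing $s_i(t)$ and
$s_i(-t)$ cancel. The remaining terms are multiples of
$(\delta^\alpha N)T^{(\alpha+\beta-1_i)}(t)(\delta^\beta N)T(-t)$. The total
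coefficient of this product is proportional to
$-\alpha_i-\beta_i+(\alpha_i+\beta_i)=0$. Thus every coefficient of $Z$ is
balanced. The coefficients of degree $2d$ have weight at most
$2(\lambda+p+d)\le w$.

On $W$ the element $N$ commutes with the $x_i$, so $\delta^\alpha N$ acts as
zero for $\alpha\ne0$. Therefore $Z$ acts on $W$ as $NT(t)NT(-t)$. This
vanishes on every summand except $W^1$, and its image lies in the line $X$. By
(\ref{Psi}) its trace on $W^1$ is $\Psi_d(t)\Psi_d(-t)$ plus terms of higher
degree. Hence some coefficient $b$ of degree $2d$ has non-zero trace on $W^1$
and zero trace on the other $W^a$.

The trace of $b$ is additive over composition factors. Every word in $b$ visits
all of $S$, so $b$ kills any factor whose support does not contain $S$. A
factor whose support strictly contains $S$ has equal multiplicities in $V$ and
$V'$. It follows that $\Tr_Vb-\Tr_{V'}b$ is a non-zero integer multiple of
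$\Tr_{W^1}b$. By Lemma \ref{cov}, $b$ is a $K$-linear combination of loop
covariants of weight at most $w$, and those with non-closed routes are
traceless. So (1) fails.
\end{proof}

\subsection{The case of smooth coefficients}\label{smooth}

\begin{cor}\label{sm}
Let $\LL$ and $\LL'$ have the same block sizes and smooth complex coefficients
on a domain $\Omega\subseteq{\mathbb R}^n$. Suppose that their loop invariants
of weight at most $w$ agree.
\begin{enumerate}
\item[(a)] Near each point of a dense open set, after gauge transformations and
reordering of the unknowns, both systems are block triangular with the same
diagonal systems up to order. All their loop invariants agree on $\Omega$.
\item[(b)] If $\Omega$ is simply connected and the loop covariants of $\LL$
span the $r\times r$ matrices at every point, then $\LL$ and $\LL'$ are gauge
equivalent on the whole of $\Omega$.
\end{enumerate}
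\end{cor}

The spanning condition holds in the setting of (\ref{old}), since the $e_i$ and
the off-diagonal $h_{ij}$ are loop covariants.

\begin{proof}
(a) Given a non-empty open set, choose a maximal filter of non-empty open
subsets of $\Omega$ containing it. Let $K$ consist of the smooth functions
defined on members of the filter, two being identified if they agree on a
member. By maximality, if two open sets have a union which is dense in a
member, then one of them is a member. Applying this to $\{f\ne0\}$ and the
interior of $\{f=0\}$ shows that $K$ is a field.

A monic irreducible polynomial over $K$ has non-zero discriminant, so on some
member it has smooth roots locally. Commuting operators $\partial_i+M_i$ have
invertible solutions locally, by Frobenius' theorem. Choosing such local data
on a maximal disjoint family of small boxes, whose union is again a member,
shows that $K$ is closed. Theorem \ref{main} now gives the triangular forms on
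a non-empty open subset of the given set. The equality of all loop invariants
follows by additivity of traces and continuity.

(b) Near any point choose $r^2$ covariants of $\LL$ which form a basis of the
matrices. By (a), their double and triple products have the same traces for
$\LL'$. So the corresponding covariants of $\LL'$ form a basis with the same
structure constants. The resulting smooth family of automorphisms of the matrix
algebra is locally conjugation by a smooth matrix $g_0$.

Subsystems are stable under covariants, so $\LL$ is irreducible over each of
the fields $K$ above. Hence local gauge equivalences $g$ exist on a dense open
set, and each has the form $\theta g_0$ with $\theta$ scalar. On that set $g_0$
is block diagonal and
$\LL'-g_0^{-1}\LL g_0=\diag(\omega_iI_{m_i})$ with $\sum\omega_i\,dx_i$ closed.
By continuity the same is true wherever $g_0$ is defined. Poincar\'e's lemma
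therefore gives a gauge equivalence near every point. Two of these differ by a
locally constant scalar, so they can be glued on a simply connected domain.
\end{proof}

\subsection{The self-adjoint case}

Write $\bar b$ for the element obtained from $b\in\PP$ by reversing every word
and exchanging $h_{ij}$ with $h_{ji}$. It is balanced if $b$ is. Formal
adjoints, taken without complex conjugation, are denoted by $\dagger$.

\begin{cor}
Let $\LL$ be irreducible. There is an invertible block diagonal matrix $G$ with
$(G\LL)^\dagger=\pm G\LL$ if and only if
\[
\Tr\bar b=(-1)^k\Tr b
\]
for every loop covariant $b$ of weight $k\le w$.
\end{cor}

\begin{proof}
The operator $\LL^*=-\LL^\dagger$ has the form (\ref{L}), and
$b(\LL^*)=(-1)^k\,\bar b(\LL)^T$. By Theorem \ref{main}, the relations hold
exactly when $G\LL=\LL^*G$ for some invertible block diagonal $G$. Taking
adjoints shows that $G^T$ satisfies the same equation. One of $G\pm G^T$ is
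non-zero, and it is invertible because its kernel is a subsystem. So we may
assume $G^T=\mp G$, which gives $(G\LL)^\dagger=\pm G\LL$. Conversely, the
first order terms of this last equation force $G^T=\mp G$, and then
$G\LL=\LL^*G$.
\end{proof}

\section{Minimal Sets For General Hyperbolic Systems}\label{sec3}

The complete set in Theorem \ref{main} is finite. It therefore contains a
complete set of trace polynomials from which no member can be removed. We now
consider the stronger requirement that the number of members be least.

\subsection{The general case}

\begin{thm}\label{size}
For all block sizes the following hold.
\begin{enumerate}
\item There is a complete set of at most $2q+1$ invariants, each a
$\CC[x]$-linear combination of loop invariants of weight at most $w$.
\item Every complete set has at least $q$ members.
\item Every complete set of autonomous invariants has at least
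$q+\binom{n-1}{2}$ members.
\end{enumerate}
\end{thm}

Part (1) is a differential version of the generic projection argument for
separating invariants (see \cite{DK}). We use two facts from differential
algebra in characteristic zero \cite{Ko}. Differential transcendence degree is
additive in towers and is at most the number of generators. A differential
polynomial which vanishes on all zeros of a differential ideal, in all
extension fields, has a power in that ideal.

\begin{proof}
(1) Let $I_1,\ldots,I_L$ be the loop invariants of weight at most $w$. Regard
the $2q$ coefficients $h,h'$ of two canonical systems as differential
indeterminates, and put $y_l=I_l(h)-I_l(h')$. With further differential
indeterminates $c_{al}$, consider the equations
\begin{equation}\label{proj}
\sum_{l=1}^Lc_{al}y_l=0\qquad(a=1,\ldots,2q+1).
\end{equation}
Suppose that they have a solution with some $y_l\ne0$ in an extension of
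$\CC\langle c\rangle$. Solving for the $c_{al}$ with that index $l$ places
$(2q+1)L$ differentially independent elements in a differential field with only
$2q+(2q+1)(L-1)$ generators. This is impossible.

Hence there is a non-zero differential polynomial $\Delta(c)$ such that
$\Delta(c)$ times a power of each $y_l$ lies in the differential ideal of
$\CC\{c,h,h'\}$ generated by (\ref{proj}). By prescribing Taylor coefficients
at the origin, choose polynomials $c_{al}(x)$ with $\Delta(c(x))\ne0$. If the
invariants $\sum_lc_{al}(x)I_l$ agree on two canonical systems, then so do all
the $I_l$. Every system over a closed field has a canonical form, so these
invariants are complete.

(3) Let $\mathcal H$ be the family of systems
\[
\diag\bigl((\partial_i+\eta_i)I_{m_i}\bigr)+H,\qquad
\eta_i=\sum_{j<i}F_{ij}x_j,
\]
where the $F_{ij}$ are constants and $H$ is a constant matrix with traceless
diagonal blocks. It has dimension $r^2-n+\binom n2$. A translation of $x$
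changes such a system by a scalar gauge transformation. So its loop covariants
and autonomous invariants are constants, depending polynomially on $(H,F)$.

Let $\LL_0\in\mathcal H$ have $F=0$ and all entries of its off-diagonal blocks
equal to $1$. Let each $H_{ii}$ be diagonal, the $m_i(m_i-1)$ differences of
its entries being non-zero and distinct. By Vandermonde's determinant, the span
of the covariants $(\operatorname{ad}D_i)^k(h_{ij}h_{ji})$ contains the
off-diagonal matrix units of the $i$th block. Balanced elements form an algebra
containing the $e_i$ and $h_{ij}$, so the loop covariants of $\LL_0$ span all
matrices. The same then holds on a dense Zariski open set
$\mathcal H^0\subseteq\mathcal H$.

A gauge equivalence $g$ between members of $\mathcal H^0$ normalises the
algebra of constant matrices. So $g=\theta g_0$ with $g_0$ constant and
$\theta$ scalar. Taking traces of the diagonal blocks gives
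$\eta_i'-\eta_i=\theta^{-1}\partial_i\theta$. Cross-differentiation gives
$F'=F$, and then $H'=g_0^{-1}Hg_0$. Thus a complete set of $k$ autonomous
invariants defines a polynomial map $\mathcal H^0\to\CC^k$ whose fibres have
dimension at most $\sum m_i^2-1$. Consequently
\[
k\ge r^2-n+\binom n2-\sum m_i^2+1=q+\binom{n-1}2 .
\]

(2) Let $h$ denote the $q$ indeterminate coefficients of a canonical system,
and let $E=\CC(x)\langle h\rangle$. The loop covariants of this system span all
matrices, since they do so for a canonical form of $\LL_0$. It is therefore
irreducible over every extension of $E$.

Suppose that $J_1,\ldots,J_k$ is a complete set with $k<q$. Let $E_0$ be the
algebraic closure of $\CC(x)\langle J_1(h),\ldots,J_k(h)\rangle$ in $E$. Then
$E\otimes_{E_0}E$ is a differential domain, which we embed in a closed field.
The systems $h\otimes1$ and $1\otimes h$ have the same $J_l$, so they are
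related by a gauge transformation $g$. Both are canonical, so
$\partial_ig_i=0$. The entries of $g$, and hence those of $1\otimes h$, are
therefore differentially algebraic over $E\otimes1$. But $E$ contains an
element $y$ which is differentially transcendental over $E_0$, because $k<q$.
Then $1\otimes y$ is differentially transcendental over $E\otimes1$, a
contradiction.
\end{proof}

\subsection{The case where one block is scalar}

Let $m_1=1$, the other block sizes being arbitrary. Under a non-degeneracy
condition extending that of \cite{AY}, the bound in Theorem \ref{size}(3) is
attained. The construction follows the recovery of a linear control system from
its Markov parameters \cite{HK}.

Assume that $(1i)=h_{1i}h_{i1}\ne0$ for $i\geq 2$, and put
\[
\omega_1=h_{11},\qquad
\omega_i=\frac{h_{1i}(\partial_ih_{i1}+h_{ii}h_{i1})}{(1i)}\quad(i\ge2).
\]
For $i\ge2$ define rows $u_i^{(k)}$ and columns $v_i^{(k)}$ by
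$u_i^{(0)}=h_{1i}$, $v_i^{(0)}=h_{i1}$ and
\[
u_i^{(k+1)}=u_i^{(k)}(h_{ii}-\omega_i)-\partial_iu_i^{(k)},\qquad
v_i^{(k+1)}=(h_{ii}-\omega_i)v_i^{(k)}+\partial_iv_i^{(k)} .
\]
Call $\LL$ \emph{non-degenerate} if, in addition, each matrix
$\bigl(u_i^{(a)}v_i^{(b)}\bigr)_{0\le a,b<m_i}$ is invertible.

\begin{thm}\label{scalarblock}
Let $m_1=1$. The $q+\binom{n-1}2$ invariants
\begin{align*}
&u_i^{(0)}v_i^{(k)}&&(i\ge2,\ \ 0\le k<2m_i,\ \ k\ne1),\\
&u_i^{(a)}h_{ij}v_j^{(b)}&&(i,j\ge2,\ \ i\ne j,\ \ 0\le a<m_i,\ \ 0\le b<m_j),\\
&\partial_i\omega_j-\partial_j\omega_i&&(1\le i<j\le n)
\end{align*}
determine a non-degenerate system up to gauge. After multiplication by powers
of the $(1i)$ they become trace polynomials with the same property. No smaller
set of autonomous polynomial invariants has this property.
\end{thm}

\begin{proof}
A gauge transformation adds $g_1^{-1}\partial_ig_1$ to $\omega_i$. Hence
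$u_i^{(k)}$ and $v_i^{(k)}$ transform like $h_{1i}$ and $h_{i1}$, and the
listed functions are invariant. There are $q-(n-1)+\binom n2$ of them, as
claimed. Their denominators are products of the $(1i)$, which are themselves in
the list, so clearing denominators loses no information.

Suppose that two non-degenerate systems share the listed invariants. The third
family lets us make their $\omega_i$ equal by a scalar gauge transformation.
Next apply to each system the gauge transformation with $g_1=1$ and
$g_i=(v_i^{(0)},\ldots,v_i^{(m_i-1)})$. This leaves the $\omega_i$ unchanged
and turns these columns into the standard basis. We have
$u_i^{(0)}v_i^{(1)}=0$ and
\[
u_i^{(a+1)}v_i^{(b)}=u_i^{(a)}v_i^{(b+1)}
-\partial_i\bigl(u_i^{(a)}v_i^{(b)}\bigr).
\]
So the first family determines $u_i^{(a)}v_i^{(b)}$ for $a+b<2m_i$. It
therefore determines the rows $u_i^{(0)},\ldots,u_i^{(m_i-1)}$, which form a
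basis, and then the column $v_i^{(m_i)}$. Now $h_{11}$, $h_{1i}$ and $h_{i1}$
are known. So is $h_{ii}-\omega_i$, whose columns are
$v_i^{(1)},\ldots,v_i^{(m_i)}$. The second family gives the remaining
$h_{ij}$, and the two systems coincide.

Finally, $\LL_0$ is non-degenerate, again by Vandermonde's determinant. So the
proof of Theorem \ref{size}(3) applies to the non-degenerate members of
$\mathcal H^0$.
\end{proof}

When $r=n$ the first two families are the $(1i)$ and $(1ij)$, and
$q+\binom{n-1}{2}$ is the number of invariants in (\ref{old}).

\section{Conclusions and comments}

The loop invariants of weight at most $2r(n+24m^\kappa)$ distinguish any two
systems (\ref{L}) that polynomial invariants can distinguish at all. In
particular they classify irreducible systems of every rank and dimension. This
answers the existence question of \cite{AY}. The question about
self-adjointness is answered, for irreducible systems, by a symmetry under
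reversal of loops.

We have found the least size of a complete set only to within a factor of about
two. The set which gives the upper bound is not explicit and has coefficients
depending on $x$. The exact autonomous minimum has been found for
non-degenerate systems with a scalar block. We leave the following problems
open.
\begin{enumerate}
\item What is the least size of a complete autonomous set when degenerate
systems and arbitrary block sizes are allowed?
\item Can the weight in Theorem \ref{main} be taken linear in $r$? A linear
bound is now available for the related length problem for ordinary matrices
\cite{Paz}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{On Azumaya algebras and finite dimensional
representations of rings}, J. Algebra \textbf{11} (1969), 532--563.

\bibitem{AY} C. Athorne and H. Yilmaz, \emph{Laplace invariants for general
hyperbolic systems}, arXiv:1111.2914.

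\bibitem{AY2} C. Athorne and H. Yilmaz, \emph{Invariants of hyperbolic partial
differential operators}, arXiv:1601.07051.

\bibitem{DK} H. Derksen and G. Kemper, \emph{Computational Invariant Theory},
2nd ed., Springer, 2015.

\bibitem{Gi} R. Giles, \emph{Reconstruction of gauge potentials from Wilson
loops}, Phys. Rev. D \textbf{24} (1981), 2160--2168.

\bibitem{HK} B. L. Ho and R. E. Kalman, \emph{Effective construction of linear
state-variable models from input/output functions}, Regelungstechnik
\textbf{14} (1966), 545--548.

\bibitem{HS} D. Hobby and E. Shemyakova, \emph{Laplace invariants of
differential operators}, arXiv:2003.03467.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups},
Academic Press, 1973.

\bibitem{KL} B. Kruglikov and V. Lychagin, \emph{Global Lie--Tresse theorem},
arXiv:1111.5480.

\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of
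quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem{Ly} V. Lychagin, \emph{On geometrical structures, associated with
linear differential operators of the 1st order}, arXiv:2003.12734.

\bibitem{Pa} C. J. Pappacena, \emph{An upper bound for the length of a
finite-dimensional algebra}, J. Algebra \textbf{197} (1997), 535--545.

\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Sh} Y. Shitov, \emph{An improved bound for the length of matrix
algebras}, arXiv:1807.09310.

\bibitem{Paz} \emph{A linear upper bound in Paz's length conjecture}, preprint,
arXiv:2612.41381.

\end{thebibliography}

\end{document}
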